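\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Finite vacuum energy and instability of a supersymmetric model with a preferred frame in FRW spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the free Wess-Zumino model in FRW spacetime, with the momentum cutoff replaced by a general steep dispersion relation in the rest frame of dark energy. The vacuum energy density and pressure are then finite and conserved without any subtraction. For masses small compared with the cutoff, the known cutoff value of the density is its optimal lower bound. This energy cannot be absorbed in Newton's constant: it comes with a Lorentz violating coupling whose sign is fixed by unitarity and whose size obeys a sharp inequality. As a consequence, a dark energy fluid of finite sound speed that defines the frame has either a ghost or an exponential instability, for any cutoff from the TeV to the Planck scale. The sign, and hence the instability, extends to interacting matter.
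\end{abstract}

\section{Introduction}

The zero-point energy of a quantum field, summed up to Planckian momenta, exceeds the observed density of dark energy (DE) by some 120 orders of magnitude \cite{weinberg}. Unbroken supersymmetry \cite{wess} removes this energy in flat spacetime, but the expansion of the universe acts differently on bosons and fermions and leaves a remainder. Bili\'c \cite{bilic} calculated the remainder for $N$ free chiral multiplets by discarding the modes whose momentum in the DE rest frame exceeds $\Lambda$. To leading order he found
\begin{equation}
\rho=B_0H^2,\qquad B_0=\frac{N\Lambda^2}{8\pi^2},\qquad
w_{\rm eff}=w+\frac23\,\frac{\lambda}{1-\lambda},
\label{old}
\end{equation}
where $H=\dot a/a$, $w=p_{\rm DE}/\rho_{\rm DE}$, and $\lambda=8\pi G\rho/3H^2$. For $\Lambda\sim m_{\rm Pl}/\sqrt N$ the vacuum fluctuations are thus comparable with DE. Similar terms were found for bosons alone \cite{maggiore,mangano}.

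Later work questioned whether (\ref{old}) has any physical content. Hollenstein et al.\ \cite{hollenstein} showed that noncovariant counterterms reduce it to a renormalization of $G$, and stressed that the contribution of the modes above the cutoff is unknown. A covariant calculation in the same supersymmetric model \cite{bdg} also gave a renormalization of $G$, with the opposite sign of $\rho$. In the running vacuum approach the cutoff dependence is removed by renormalization \cite{sola}. These treatments do not apply if the preferred frame is physical, as was assumed in \cite{bilic}. A physical frame can be modeled by a modified dispersion relation. The energy-momentum tensor of a scalar field of this kind is known \cite{lemoine}, and so are the frame dependent counterterms that it requires \cite{nacir,giribet}; see \cite{duran} for recent work on the renormalization.

In this paper we determine what can be said without knowing the physics above $\Lambda$. We keep all modes of the supersymmetric model, leave their dispersion relation largely arbitrary, and obtain three results. First, the vacuum energy density is finite with no subtraction and equals $BH^2$, up to an error that we bound. In the limit of small mass the infimum of $B$, over all dispersion relations that are relativistic up to $\Lambda$, is precisely $B_0$. Second, the vacuum induces a Lorentz violating gravitational coupling $b$, which would vanish for a renormalization of $G$. In the same limit it obeys the optimal inequality
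\begin{equation}
b\geq\frac B5+\frac{7}{30}\,\frac{BB_0}{B-B_0}.
\label{main}
\end{equation}
The weaker inequality $b\geq B/9\geq0$ follows from unitarity and allows any spins and interactions. Third, a positive $b$ makes the scalar perturbations of DE unstable. A physical cutoff therefore does produce the energy density (\ref{old}), or more, but the resulting cosmology is unstable unless a Lorentz violating term of the opposite sign is put in by hand.

Gravity and DE are classical throughout, and the stability analysis uses the effective action to second order in derivatives. We do not address the tuning of the cosmological constant required by realistic supersymmetry breaking.

Section \ref{model} defines the model, and section \ref{calculation} gives its energy density and pressure. The Friedmann equations are solved in section \ref{effective}. We derive (\ref{main}) in section \ref{anisotropic} and the instability in section \ref{stability}, and conclude in section \ref{conclusion}. The error estimate is proved in appendix \ref{error}.

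\section{The model}
\label{model}

We describe DE as an irrotational fluid, i.e., by a scalar $\vartheta$ with Lagrangian $P(X,\vartheta)$, where $X=\frac12g^{\mu\nu}\vartheta_{,\mu}\vartheta_{,\nu}>0$. Then
\begin{equation}
u_\mu=\frac{\vartheta_{,\mu}}{\sqrt{2X}},\qquad p_{\rm DE}=P,\qquad \rho_{\rm DE}=2XP_X-P,
\end{equation}
and we assume $\rho_{\rm DE}>0$. We choose the time coordinate so that $\vartheta=\vartheta(t)$ and write
\begin{equation}
ds^2={\cal N}^2dt^2-h_{ij}(dx^i+{\cal N}^idt)(dx^j+{\cal N}^jdt).
\end{equation}
The slices have extrinsic curvature $K_{ij}$ and scalar curvature ${}^{(3)}\!R$. The action is
\begin{equation}
S=\int dt\,d^3x\,{\cal N}\sqrt h\left[\frac{M^2}{2}\left(K_{ij}K^{ij}-K^2+{}^{(3)}\!R\right)+P+\sum({\cal L}_B+{\cal L}_F)\right],
\label{action}
\end{equation}
where $M^2=1/8\pi G=m_{\rm Pl}^2/8\pi$. The sum runs over $N$ chiral multiplets, which we take to be identical. Each contains two real scalars and a Majorana spinor of mass $m>0$. For the scalars we take
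\begin{equation}
{\cal L}_B=\frac12\sum_{l=1}^2\left[(u^\mu\partial_\mu\varphi_l)^2-h^{ij}\partial_i(F\varphi_l)\,\partial_j(F\varphi_l)-m^2\varphi_l^2\right],
\label{LB}
\end{equation}
where $F=F(-\nabla^2)$ is a function of the Laplacian of the slice. In the usual Majorana Lagrangian ${\cal L}_F$ we replace the Dirac operator $D$ of the slice by $DF(D^2)$ and take the hermitian part. For $F=1$ this is the model of \cite{bilic}, and for polynomial $F$ the action is local.

A boson or fermion of physical momentum $q$ has the energy
\begin{equation}
\omega=\sqrt{m^2+f^2},\qquad f=qF(q^2).
\end{equation}
In flat spacetime we have only substituted $F\partial_i$ for $\partial_i$. These operators commute with each other and with $\partial_t$ and can be integrated by parts, so the free action remains supersymmetric. Supersymmetric models with modified dispersion relations have been studied in \cite{xue,redigolo}.

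We call $F$ {\em admissible} if it is smooth and positive, if $(q\,d/dq)^j\ln F$ is bounded for $1\leq j\leq5$, and if
\begin{equation}
\int_0^\infty\frac{q^2dq}{\omega}<\infty.
\label{conv}
\end{equation}
For a power law, (\ref{conv}) means that $\omega$ grows faster than $q^3$. We say that $F$ is {\em relativistic up to} $\Lambda$ if $F=1$ for $q\leq\Lambda$. It is convenient to define
\begin{equation}
z=\frac{d\ln\omega}{d\ln q},\qquad \tan\theta=\frac fm,\qquad r_B=3-z,\qquad r_F=\frac{d\theta}{d\ln q}=\frac{zm}{f}.
\label{defs}
\end{equation}
With $z_f=d\ln f/d\ln q$ we have $z=z_f\sin^2\theta$ and $r_F=z_f\sin\theta\cos\theta$. Hence $z$, $r_B$, $r_F$ and their first four derivatives with respect to $\ln q$ are bounded, uniformly in $m$. The function $q^3/\omega$ is integrable with respect to $\ln q$ and has the bounded logarithmic derivative $r_B$, so it tends to zero at infinity. This gives the identity
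\begin{equation}
\int_0^\infty\frac{q^2dq}{\omega}\,r_B=\left[\frac{q^3}{\omega}\right]_0^\infty=0.
\label{identity}
\end{equation}

\section{Calculation of the energy density and pressure}
\label{calculation}

Let $ds^2=dt^2-a^2d\vec x\,^2$, and let $\hat H(a)$ be the Hamiltonian of the fields in a comoving volume $V$. Variation of (\ref{action}) with respect to ${\cal N}$ and $a$ shows that the sources in the Friedmann equations are
\begin{equation}
\rho=\frac{\langle\hat H\rangle}{a^3V},\qquad p=-\frac{\langle a\,\partial_a\hat H\rangle}{3a^3V}.
\label{rhop}
\end{equation}
A mode of comoving momentum $k$ has $q=k/a$, so that $\dot q=-Hq$. Following the method of Zeldovich and Starobinsky \cite{zeldovich}, we describe its state by three real functions.

\subsection{Scalar fields}

Each real scalar mode is an oscillator with
\begin{equation}
\hat H_k=\frac{\pi^2}{2a^3}+\frac12a^3\omega^2\varphi^2=\frac\omega2(U^2+W^2),
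\end{equation}
where $U=(a^3\omega)^{1/2}\varphi$ and $W=(a^3\omega)^{-1/2}\pi$. Since $d\ln(a^3\omega)/dt=Hr_B$, the Heisenberg equations read
\begin{equation}
\dot U=\omega W+\tfrac12Hr_BU,\qquad \dot W=-\omega U-\tfrac12Hr_BW.
\end{equation}
The expectation values $\nu=\frac12\langle U^2+W^2\rangle$, $x=\frac12\langle U^2-W^2\rangle$, and $y=\frac12\langle UW+WU\rangle$ therefore satisfy
\begin{equation}
\dot\nu=\eta Hr\,x,\qquad \dot x=2\omega y+Hr\,\nu,\qquad \dot y=-2\omega x,
\label{system}
\end{equation}
with $r=r_B$ and $\eta=+1$. Differentiating $\hat H_k$ at fixed $\varphi$ and $\pi$ we also find
\begin{equation}
\langle\hat H_k\rangle=\eta\omega\nu,\qquad \langle a\,\partial_a\hat H_k\rangle=\omega(rx-\eta z\nu).
\label{mode}
\end{equation}

\subsection{Spinor fields}

The rescaled spinor $\psi=a^{3/2}\Psi$ obeys
\begin{equation}
i\dot\psi=\left(f\,\gamma^0\vec\gamma\cdot\vec n+m\gamma^0\right)\psi,
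\label{dirac}
\end{equation}
where $\vec n$ is the direction of the momentum. For each helicity the operator on the right is unitarily equivalent to $\omega\,\vec e_3\cdot\vec\tau$, where $\vec\tau$ are Pauli matrices and $\vec e_3=(\sin\theta,0,\cos\theta)$. Let $v$ be the normalized solution that represents the filled level, and put $\vec s=-\frac12v^\dag\vec\tau v$. Including the Majorana factor $1/2$, we have
\begin{equation}
\langle\hat H_k\rangle=-\omega\,\vec e_3\cdot\vec s,\qquad \frac{d\vec s}{dt}=2\omega\,\vec e_3\times\vec s.
\end{equation}
We complete the frame with $\vec e_1=\partial_\theta\vec e_3$ and $\vec e_2=(0,1,0)$, and define $\nu=\vec e_3\cdot\vec s$, $x=\vec e_1\cdot\vec s$, and $y=-\vec e_2\cdot\vec s$. The frame rotates about $\vec e_2$ at the rate $\dot\theta=-Hr_F$. We thus recover (\ref{system}) and (\ref{mode}), now with $r=r_F$ and $\eta=-1$.

For both statistics the instantaneous ground state is $\nu=1/2$, $x=y=0$, and pure Gaussian states satisfy $\nu^2-\eta(x^2+y^2)=1/4$.

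\subsection{The complete multiplet}

A multiplet has two boson and two fermion modes for each momentum. Adding these before integrating, we obtain from (\ref{rhop}) and (\ref{mode}) the exact expressions
\begin{align}
\rho&=2N\int\frac{d^3q}{(2\pi)^3}\,\omega(\nu_B-\nu_F),\label{exactrho}\\
p&=\frac{2N}{3}\int\frac{d^3q}{(2\pi)^3}\,\omega\left[z(\nu_B-\nu_F)-r_Bx_B-r_Fx_F\right].\label{exactp}
\end{align}
By (\ref{system}), every comoving mode separately satisfies $\dot\rho+3H(\rho+p)=0$.

Suppose that the expansion is slow, in the sense that for some $H_*\leq m$
\begin{equation}
\left|\frac{d^jH}{dt^j}\right|\leq H_*^{j+1},\qquad 0\leq j\leq4,\qquad 0\leq H_*(t-t_0)\leq T.
\label{slow}
\end{equation}
For a state that is an adiabatic vacuum at $t_0$, we prove in appendix \ref{error} that
\begin{equation}
\nu=\frac12+\eta\varepsilon^2+{\cal O}\!\left(\frac{H_*^4}{\omega^4}\right),\qquad
x=\frac{\dot\varepsilon}{2\omega}+{\cal O}\!\left(\frac{H_*^4}{\omega^4}\right),\qquad
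\varepsilon=\frac{Hr}{4\omega},
\label{adiabatic}
\end{equation}
uniformly in $q$ and $t$. By (\ref{conv}), the integrals (\ref{exactrho}) and (\ref{exactp}) then converge absolutely. We insert (\ref{adiabatic}) and use
\begin{equation}
\dot\varepsilon=\frac{\dot Hr}{4\omega}-\frac{H^2}{4}\,q\frac{d}{dq}\frac r\omega,\qquad
\frac{zr^2}{\omega}+2rq\frac{d}{dq}\frac r\omega=q\frac{d}{dq}\frac{r^2}{\omega}.
\end{equation}
With $J=(r_B^2+r_F^2)/8\omega$, the second order terms become
\begin{equation}
\rho^{(2)}=NH^2\int\frac{d^3q}{(2\pi)^3}\,J,\qquad
p^{(2)}=\frac N3\int\frac{d^3q}{(2\pi)^3}\left(H^2q\frac{dJ}{dq}-2\dot HJ\right).
\label{second}
\end{equation}
Since $q^3J\to0$, the pressure may be integrated by parts with no surface term. Hence, for every admissible $F$,
\begin{equation}
\rho=BH^2+\delta\rho,\qquad p=-B\left(H^2+\frac23\dot H\right)+\delta p,
\label{result}
\end{equation}
where
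\begin{equation}
B=\frac{N}{16\pi^2}\int_0^\infty\frac{q^2dq}{\omega}\,(r_B^2+r_F^2),\qquad
|\delta\rho|+|\delta p|\leq CNH_*^4\int_0^\infty\frac{q^2dq}{\omega^3}.
\label{B}
\end{equation}
The constant $C$ depends only on $T$, on the initial state, and on the bounds on the derivatives of $\ln F$. For a fixed profile $F(q^2/\Lambda^2)$ with $F(0)=1$, the last integral is $\ln(\Lambda/m)+{\cal O}(1)$.

Now let $F$ be relativistic up to $\Lambda$. For $q\leq\Lambda$ we have $r_B=2+m^2/\omega^2$ and $r_F=mq/\omega^2$, so that
\begin{equation}
J=\frac{1}{2\omega}+\frac{5m^2}{8\omega^3},
\end{equation}
in agreement with the second order integrand of \cite{bilic}. These modes contribute to $B$ the amount
\begin{equation}
B_<=\frac{N}{16\pi^2}\left[2\Lambda\omega_\Lambda+3m^2\,{\rm arsinh}\frac\Lambda m-\frac{5m^2\Lambda}{\omega_\Lambda}\right],\qquad \omega_\Lambda=\sqrt{\Lambda^2+m^2},
\end{equation}
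which tends to $B_0$ as $m/\Lambda\to0$. The integrand of $B$ is a sum of squares, and therefore
\begin{equation}
B>B_<\,,
\label{Bbound}
\end{equation}
whatever the dispersion relation above $\Lambda$.

To see that this is optimal, choose $z=3+\delta$ for $q>\Lambda$. The kink at $\Lambda$ can be smoothed with an arbitrarily small change of $B$. The bosons above $\Lambda$ then contribute $N\delta\Lambda^3/16\pi^2\omega_\Lambda$, and the fermions ${\cal O}(Nm^2)$. Taking $m/\Lambda\to0$ and $\delta\to0$ gives $\inf B=B_0$.

The pressure behaves differently. Restricting (\ref{second}) to $q<\Lambda$ we find
\begin{equation}
p_<=-B_<\left(H^2+\frac23\dot H\right)+\frac{N\Lambda^3J(\Lambda)}{6\pi^2}H^2.
\label{surface}
\end{equation}
For $m\ll\Lambda$ the last term is $\frac23B_0H^2$, and (\ref{surface}) is the pressure of \cite{bilic}. This surface term is the origin of the shift of $w_{\rm eff}$ in (\ref{old}). According to (\ref{result}), the modes above $\Lambda$ cancel it for every admissible $F$.

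The form of (\ref{result}) follows from conservation and is well known. It has been obtained by defining the pressure through the continuity equation \cite{fulling}, by adding counterterms \cite{hollenstein}, and for scalars with a modified dispersion relation after renormalizing the cosmological constant \cite{nacir}. In the present model nothing is subtracted, and this is what allows the coefficient to be bounded from below.

\section{Effective equation of state}
\label{effective}

We define $\lambda=B/3M^2$ and neglect $\delta\rho$ and $\delta p$. The Friedmann equations with the sources (\ref{result}) are
\begin{equation}
3M^2(1-\lambda)H^2=\rho_{\rm DE},\qquad M^2(1-\lambda)(3H^2+2\dot H)=-p_{\rm DE}.
\label{friedmann}
\end{equation}
They have the standard form, with
\begin{equation}
\rho_{\rm eff}=\frac{\rho_{\rm DE}}{1-\lambda},\qquad w_{\rm eff}=w.
\end{equation}
This changes the conclusions drawn from (\ref{old}) in three ways.
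\begin{enumerate}
\item A positive $\rho_{\rm DE}$ requires $\lambda<1$. For $m\ll\Lambda$, inequality (\ref{Bbound}) then gives
\begin{equation}
\frac{N\Lambda^2}{3\pi m_{\rm Pl}^2}<\lambda<1.
\label{lambdabound}
\end{equation}
The estimate $\Lambda\simeq\sqrt{3\pi/N}\,m_{\rm Pl}$ of \cite{bilic} becomes an optimal upper bound on the scale up to which the fields can be relativistic.
\item The expansion accelerates if and only if $w<-1/3$. There is no restriction to $\lambda<1/2$.
\item De Sitter expansion corresponds to $w=-1$ and needs no phantom energy.
\end{enumerate}
In (\ref{friedmann}) the vacuum appears merely to replace $G$ by $G_{\rm cos}=G/(1-\lambda)$. We show next that this is a peculiarity of the isotropic metric.

\section{Anisotropic expansion}
\label{anisotropic}

Consider the metric $ds^2=dt^2-\sum_ia_i^2(dx^i)^2$, and put
\begin{equation}
H_i=\frac{\dot a_i}{a_i},\qquad K=3H=\sum_iH_i,\qquad \sigma^2=K_{ij}K^{ij}-\frac13K^2=\sum_i(H_i-H)^2.
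\end{equation}

\subsection{General matter}
\label{general}

For the moment we allow any spins and interactions. We assume that the matter in a periodic box of physical volume ${\cal V}$ evolves in a fixed Hilbert space of positive norm, with a Hamiltonian $\hat H(a_1,a_2,a_3)$ that does not contain the $\dot a_i$. We also assume a unique ground state separated by a gap, and that the sums below have finite and isotropic infinite volume limits. A constant ground state energy density, if present, is included in $\rho_{\rm DE}$.

In first order adiabatic perturbation theory, the amplitude of an instantaneous eigenstate $|n\rangle$ has modulus $|\langle n|d\hat H/dt|0\rangle|/(E_n-E_0)^2$. The second order energy density is therefore given by the cranking formula of Inglis \cite{inglis},
\begin{equation}
\rho^{(2)}=\frac{1}{\cal V}\sum_{n\neq0}\frac{|\langle n|\sum_iH_i{\cal T}_i|0\rangle|^2}{(E_n-E_0)^3}=A\sigma^2+BH^2,\qquad {\cal T}_i=a_i\frac{\partial\hat H}{\partial a_i}.
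\label{inglis}
\end{equation}
The last form follows from isotropy and defines $A$ and $B$. As the sum is nonnegative for all $H_i$, we have $A\geq0$ and $B\geq0$.

The Einstein kinetic term $K_{ij}K^{ij}-K^2=\sigma^2-6H^2$ vanishes when only one direction expands. In that case $\sigma^2=\frac23H_3^2$ and $H=\frac13H_3$, so that $\rho^{(2)}=bH_3^2$, where
\begin{equation}
b\equiv\frac23A+\frac19B=\frac{1}{\cal V}\sum_{n\neq0}\frac{|\langle n|{\cal T}_3|0\rangle|^2}{(E_n-E_0)^3}\geq\frac B9.
\label{bgeneral}
\end{equation}
A renormalization of $G$ would have $b=0$. But every state enters (\ref{bgeneral}) with the same sign, so $b>0$ as soon as the stress ${\cal T}_3$ connects the vacuum to a single excited state. Heavy states cannot cancel the contribution of light ones.

This does not contradict the covariant calculations. In a Lorentz invariant theory the sum diverges and is canceled by a contact term, as is familiar from the Schwinger terms of the energy-momentum tensor \cite{boulware}. When the dynamics makes the sum converge, such a term is an independent addition to the action.

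\subsection{The supersymmetric model}

Let $\vec n$ be the direction of the physical momentum $q_i=k_i/a_i$, and let $K_n=\sum_iH_in_i^2$. Then $\dot q=-K_nq$ and $\dot n_i=(K_n-H_i)n_i$. The averages over directions are
\begin{equation}
\overline{K_n}=H,\qquad \overline{K_n^2}=H^2+\frac{2}{15}\sigma^2,\qquad \overline{|d\vec n/dt|^2}=\frac15\sigma^2.
\label{averages}
\end{equation}

For a real scalar mode, the off-diagonal part of $d\hat H_k/dt$ is $\frac12\omega(K-zK_n)(U^2-W^2)$. It connects the vacuum to the level at $2\omega$, with $\langle2|U^2-W^2|0\rangle=\sqrt2$. The mode thus carries the energy $(K-zK_n)^2/16\omega$.

For the spinor, equation (\ref{dirac}) still holds, with $a^3=a_1a_2a_3$. Its Hamiltonian is $\omega\Gamma$, where $\Gamma=\sin\theta\,\gamma^0\vec\gamma\cdot\vec n+\cos\theta\,\gamma^0$ and $\Gamma^2=1$. The matrix $\dot\Gamma$ anticommutes with $\Gamma$, so it maps filled levels to empty ones, and
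\begin{equation}
\dot\Gamma^2=r_F^2K_n^2+\sin^2\theta\,|d\vec n/dt|^2.
\end{equation}
With two filled levels, the Majorana factor $1/2$, and the gap $2\omega$, the energy per momentum is $\dot\Gamma^2/8\omega$. Altogether,
\begin{equation}
\rho^{(2)}=N\int\frac{d^3q}{(2\pi)^3}\frac{1}{8\omega}\left[(K-zK_n)^2+r_F^2K_n^2+\sin^2\theta\,|d\vec n/dt|^2\right].
\end{equation}
Using (\ref{averages}), we recover $B$ as in (\ref{B}) and find
\begin{equation}
A=\frac{N}{16\pi^2}\int_0^\infty\frac{q^2dq}{\omega}\left[\frac{2}{15}(z^2+r_F^2)+\frac15\sin^2\theta\right].
\end{equation}
We write $z^2=r_B^2-6r_B+9$ and drop the middle term by (\ref{identity}). This yields the sum rule
\begin{equation}
b=\frac B5+\frac{N}{120\pi^2}\int_0^\infty\frac{q^2dq}{\omega}\,(6+\sin^2\theta).
\label{sumrule}
\end{equation}
In particular, $b>B/5$ for every mass and every admissible $F$. For example, the local model $F=1+q^4/\mu^4$ with $m\ll\mu$ has $B=N\mu^2/32\pi$ and $b=N\mu^2/48\pi$.

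Next let $F$ be relativistic up to $\Lambda$ and take $m\to0$ in the integrals, which is allowed by dominated convergence. Put $\tau=\ln(q/\Lambda)$ and $Y=(q^3/\omega)^{1/2}$. Then $r_BY=2\,dY/d\tau$, $Y(0)=\Lambda$, and $Y(\infty)=0$. Equations (\ref{B}) and (\ref{sumrule}) become
\begin{equation}
B-B_0=\frac{N}{4\pi^2}\int_0^\infty\!\left(\frac{dY}{d\tau}\right)^2d\tau,\qquad
b-\frac B5-\frac{7B_0}{30}=\frac{7N}{120\pi^2}\int_0^\infty\! Y^2d\tau.
\end{equation}
By the Cauchy-Schwarz inequality, the product of the two integrals is at least $(\int Y\,dY)^2=\Lambda^4/4$. Hence
\begin{equation}
(B-B_0)\left(b-\frac B5-\frac{7B_0}{30}\right)\geq\frac{7B_0^2}{30},
\end{equation}
which is (\ref{main}). Equality holds for exponential $Y$, i.e., for $z=3+\delta$ above $\Lambda$, and is approached by smoothing the kink. These power laws have $B=B_0(1+\delta/2)$, so (\ref{main}) is optimal for every $B>B_0$. Minimizing over $B$ gives
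\begin{equation}
b\geq\frac{13+2\sqrt{42}}{240\pi^2}\,N\Lambda^2\simeq0.865\,B_0,
\label{bmin}
\end{equation}
with the minimum at $z=3+\sqrt{14/3}$.

The positivity of $b$ survives two natural modifications of the model. A nonminimal coupling $\xi R\varphi^2$ is already of second order in derivatives. At this order it adds to the effective Lagrangian a multiple of $R\langle\varphi^2\rangle$, where $\langle\varphi^2\rangle$ is the flat spacetime value, finite by (\ref{conv}). This is an Einstein-Hilbert term, so it changes $B$ but leaves $b$ and the bound (\ref{bmin}) intact. Unequal boson and fermion masses add a cosmological constant, again finite by (\ref{conv}), and $b>0$ by (\ref{bgeneral}).

The earlier calculations nearest to this one are those of L\'opez Nacir and Mazzitelli \cite{nacir} and Giribet et al.\ \cite{giribet}, who showed that a scalar field induces a frame dependent term. For one real scalar our formulas give $b=(160\pi^2)^{-1}\int q^2dq\,(z-1)^2/\omega$, which agrees with their coefficient after an integration by parts. For $\omega\sim q^3$, a definite sign of its logarithmic running was noted in \cite{giribet}. In both papers the coefficient is absorbed in a bare coupling. The additions here are the fermion contribution, the general sign (\ref{bgeneral}), the relations (\ref{sumrule}) and (\ref{main}) that tie $b$ to the vacuum energy, and the consequence derived in the next section.

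\section{Stability of the expansion}
\label{stability}

Since the fields are massive, their effect on a slowly varying geometry is described by a local action. The matter action is invariant under $t\to t'(t)$ and $x^i\to x'^i(t,\vec x)$. Up to total derivatives, this symmetry allows four terms with two derivatives: $\sigma^2$, $K^2$, ${}^{(3)}\!R$, and $(\nabla\ln{\cal N})^2$ \cite{horava,blas}. Because $K_{ij}\propto1/{\cal N}$, variation with respect to ${\cal N}$ shows that the Lagrangian formed from the first two equals its own energy density. It is therefore given by (\ref{inglis}), and the complete action is
\begin{equation}
S_{\rm eff}=\int dt\,d^3x\,{\cal N}\sqrt h\left[c_\sigma\sigma^2-c_KK^2+c_R\,{}^{(3)}\!R+c_N(\nabla\ln{\cal N})^2+P\right],
\label{Seff}
\end{equation}
where
\begin{equation}
c_\sigma=\frac{M^2}{2}+A,\qquad c_K=\frac{M^2}{3}(1-\lambda),\qquad \frac23c_\sigma-c_K=b.
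\label{couplings}
\end{equation}
The constants $c_R$ and $c_N$ depend on how $F$ is coupled to inhomogeneous geometries and may need renormalization \cite{giribet}. Their terms vanish for the metrics considered so far and cannot affect $b$. We leave them arbitrary, except that $c_R\neq0$, because the squared speed of gravitational waves is $c_R/c_\sigma$.

The background equations (\ref{friedmann}) now read
\begin{equation}
9c_KH^2=\rho_{\rm DE},\qquad 9c_KH^2+6c_K\dot H=-p_{\rm DE}.
\label{background}
\end{equation}
Thus $c_K>0$, and $b>0$ implies $c_\sigma>0$. Only these signs are needed for the instability. The argument therefore also covers nonminimal coupling, and any matter of section \ref{general} with $b>0$ whose effective action has a derivative expansion with the same symmetry.

We write the scalar perturbations as
\begin{equation}
{\cal N}=1+\alpha,\qquad {\cal N}^i=\partial_i\beta,\qquad h_{ij}=a^2e^{2\zeta}\delta_{ij},
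\end{equation}
and put $\chi=-\partial_i\partial_i\beta$. To lowest order,
\begin{equation}
\delta K\equiv K-3H=3(\dot\zeta-H\alpha)+\chi,\qquad \sigma^2=\frac23\chi^2,
\end{equation}
the latter up to a total derivative. The DE Lagrangian expands as
\begin{equation}
{\cal N}P=p_{\rm DE}-\rho_{\rm DE}\alpha+\Sigma\alpha^2+\dots,\qquad
\Sigma=XP_X+2X^2P_{XX}=\frac{\rho_{\rm DE}+p_{\rm DE}}{2c_s^2},
\end{equation}
where $c_s$ is the sound speed. Since ${\cal N}\sqrt h\,K=\partial_t\sqrt h-\partial_i(\sqrt h\,{\cal N}^i)$, an integration by parts turns $-c_K{\cal N}\sqrt h\,K^2$ into
\begin{equation}
c_K\sqrt h\left(6\dot H+9H^2{\cal N}-{\cal N}\delta K^2\right).
\end{equation}
By (\ref{background}), the first two terms cancel $\sqrt h\,(p_{\rm DE}-\rho_{\rm DE}\alpha)$. Finally, ${}^{(3)}\!R=-a^{-2}e^{-2\zeta}[4\partial_i\partial_i\zeta+2(\partial_i\zeta)^2]$. For a perturbation of physical wave number $\kappa=k/a$, the quadratic Lagrangian is then
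\begin{equation}
\frac{L}{a^3}=\frac23c_\sigma\chi^2-c_K\left[3(\dot\zeta-H\alpha)+\chi\right]^2+\Sigma_\kappa\alpha^2+2c_R\kappa^2(\zeta^2+2\alpha\zeta),
\label{L2}
\end{equation}
where $\Sigma_\kappa=\Sigma+c_N\kappa^2$.

The coefficient of $\chi^2$ in (\ref{L2}) is exactly $b$. The equation for $\chi$ gives $\chi=3c_K(\dot\zeta-H\alpha)/b$, and the first two terms become $-Q(\dot\zeta-H\alpha)^2$, with
\begin{equation}
Q=\frac{6c_\sigma c_K}{b}>0.
\end{equation}
Eliminating $\alpha$ as well, we obtain
\begin{equation}
\frac{L}{a^3}=-Q\dot\zeta^2+2c_R\kappa^2\zeta^2+\frac{(QH\dot\zeta+2c_R\kappa^2\zeta)^2}{QH^2-\Sigma_\kappa}.
\label{Lzeta}
\end{equation}
The total coefficient of $\dot\zeta^2$ is $Q\Sigma_\kappa/(QH^2-\Sigma_\kappa)$. There are four cases.

\begin{enumerate}
\item If $c_N\neq0$, this coefficient tends to $-Q<0$ once $|c_N|\kappa^2$ dominates $QH^2$ and $|\Sigma|$. Gravitational waves have positive kinetic energy, so the scalar is a ghost. This is the known ghost of Ho\v rava gravity \cite{horava,blas}: the kinetic term of (\ref{Seff}) is $c_\sigma(K_{ij}K^{ij}-\lambda_HK^2)$ with $\lambda_H=1-b/c_\sigma$, and the vacuum fluctuations place $\lambda_H$ in the forbidden interval $1/3<\lambda_H<1$.

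\item If $c_N=0$ and $\Sigma<0$, as for a phantom field, the coefficient is negative for all $\kappa$. The scalar is again a ghost.

\item If $c_N=0$ and $\Sigma>0$, as for quintessence, the perturbations grow exponentially. For constant $w$ and $c_s$ the ratio $\Sigma/H^2$ is constant. Integrating the $\zeta\dot\zeta$ term in (\ref{Lzeta}) by parts, we find
\begin{equation}
\ddot\zeta+3H\dot\zeta=\frac{4c_R^2}{Q\Sigma}\,\kappa^2(\kappa^2-\kappa_c^2)\,\zeta,\qquad
\kappa_c^2=\frac{\Sigma-Q\dot H}{2c_R}.
\label{growth}
\end{equation}
This equation is regular at $\Sigma=QH^2$. For $\kappa^2\gg|\kappa_c^2|$ its solutions grow at the rate
\begin{equation}
\Omega=\frac{2|c_R|\kappa^2}{\sqrt{Q\Sigma}},
\label{rate}
\end{equation}
whenever $\Omega\gg H$. A time dependence of $\Sigma/H^2$ changes only the friction and $\kappa^2$ terms, so (\ref{rate}) is the leading rate in that case too.

\item If $c_N=0$ and $\Sigma=0$, the $\dot\zeta^2$ term is absent and no scalar propagates at this order. We make no claim of instability here. This case describes a cosmological constant, which has no rest frame of its own, or a fluid with infinite sound speed.
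\end{enumerate}

Dispersion relations quartic in $\kappa$ are familiar from ghost condensation and the effective theory of DE \cite{arkani,creminelli}. There the coefficient is free and is given the stabilizing sign. Here it is calculated, and (\ref{bgeneral}) forces the other sign.

To estimate the effect in case 3, take $w>-1$ and let gravitational waves travel at the speed of light, $c_R=c_\sigma$. For the minimally coupled model we have $c_\sigma>M^2/2$ and, by (\ref{sumrule}), $b>3\lambda M^2/5$. Equations (\ref{background}), (\ref{growth}), and (\ref{rate}) then give
\begin{equation}
\kappa_c^2<\frac32(1+w)(1-\lambda)\left(\frac{1}{c_s^2}+\frac{5}{3\lambda}\right)H^2,\qquad
\Omega^2>\frac{2\lambda c_s^2}{5(1+w)(1-\lambda)^2}\,\frac{\kappa^4}{H^2}.
\end{equation}
When $\lambda$ and $c_s$ are of order one, the instability begins at the Hubble scale. A perturbation with $\kappa=100H$ then grows by a factor $e$ in about $10^{-4}$ Hubble times.

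Lowering the cutoff does not help. For $c_s\sim1$, inequality (\ref{lambdabound}) gives $\kappa_c\lesssim Hm_{\rm Pl}/(\sqrt N\Lambda)$, which today is at most about $10^{-16}$ eV even for $\Lambda=1$ TeV. Terms with four derivatives and renormalized coefficients of order $N$ are negligible in (\ref{L2}) as long as $\kappa$ and $\Omega$ are small compared with $m$ and with $(\Sigma/N)^{1/4}$. The latter scale is roughly that of DE, $10^{-3}$ eV. The instability thus sets in well within the range of the derivative expansion. A different obstruction near the meV scale, based on strong coupling and on the quantum measure of the field that defines the frame, was proposed by Afshordi \cite{afshordi}. The present effect is linear and does not require that field to be quantized.

Even in case 4 the vacuum energy has an invariant meaning. The kinetic term of gravitational waves defines $G_{\rm gw}=1/16\pi c_\sigma$, while $G_{\rm cos}=1/24\pi c_K$. In the minimally coupled model,
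\begin{equation}
\frac{G_{\rm cos}}{G_{\rm gw}}=1+\frac{b}{c_K}>1+\frac{9\lambda}{5(1-\lambda)}.
\label{ratio}
\end{equation}
The induced instability can be avoided by adding to (\ref{action}) a bare term $-b_0(\nabla_\mu u^\mu)^2$ with $b_0\geq b$. The equality in (\ref{ratio}) then holds with $b-b_0$ in place of $b$, so that $G_{\rm cos}\leq G_{\rm gw}$, a slowing of the expansion of the kind known in aether theories \cite{carroll}. Measured against $G_{\rm gw}$, the positive energy density proportional to $H^2$ has then been canceled or overcompensated.

\section{Conclusion}
\label{conclusion}

We have replaced the momentum cutoff in the supersymmetric model of \cite{bilic} by unitary dynamics with a general dispersion relation. The vacuum energy density and pressure in flat FRW spacetime are then finite and conserved, and are given by (\ref{result}) with a controlled error. The cutoff density survives as the optimal lower bound on the true density, whereas the shift of the equation of state is always canceled by the modes above the cutoff.

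We have also found that this energy cannot be separated from a Lorentz violating coupling of at least comparable size. Its sign follows from the positivity of the norm, and in the supersymmetric model its minimum is given by (\ref{main}). If the bare gravitational action is Einstein's and the frame belongs to a DE fluid with finite sound speed, the expansion is therefore unstable, whichever admissible dispersion relation is chosen. A stable model of this kind needs either explicit couplings to the extrinsic curvature that cancel $b$, or the degenerate situation $\Sigma=c_N=0$, whose fate at higher orders we leave open.

\appendix

\section{Error of the adiabatic expansion}
\label{error}

Let a prime denote $(2\omega)^{-1}d/dt$ at fixed $k$. The system (\ref{system}) reads
\begin{equation}
\nu'=2\eta\varepsilon x,\qquad x'=y+2\varepsilon\nu,\qquad y'=-x.
\label{primed}
\end{equation}
We define an approximate solution $\tilde Z=(\tilde\nu,\tilde x,\tilde y)$ by
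\begin{equation}
\tilde\nu=\frac12+\eta\varepsilon^2+\nu_4,\qquad \tilde x=\varepsilon'-y_3',\qquad \tilde y=-\varepsilon+y_3,
\end{equation}
where
\begin{equation}
y_3=\varepsilon''-2\eta\varepsilon^3,\qquad \nu_4=\eta(\varepsilon'^{\,2}-2\varepsilon\varepsilon'')+3\varepsilon^4.
\end{equation}
Since $\nu_4'=-2\eta\varepsilon y_3'$, the first and third equations in (\ref{primed}) hold exactly. The second has the residual
\begin{equation}
\Delta=\tilde x'-\tilde y-2\varepsilon\tilde\nu=-y_3''-2\varepsilon\nu_4.
\end{equation}
On functions of $q$ the time derivative acts as $-Hq\,d/dq$. By admissibility and (\ref{slow}), $\varepsilon$ with $j\leq4$ primes is therefore bounded by a constant times $(H_*/\omega)^{j+1}$. It follows that
\begin{equation}
|\nu_4|+|y_3'|\leq C_1\left(\frac{H_*}{\omega}\right)^4,\qquad 2\omega|\Delta|\leq C_1H_*\left(\frac{H_*}{\omega}\right)^4,
\label{residual}
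\end{equation}
with $C_1$ independent of $k$, $t$, and $m$.

By an adiabatic vacuum we mean a homogeneous and isotropic state for which $Z=(\nu,x,y)$ satisfies
\begin{equation}
|Z-\tilde Z|\leq C_0(H_*/\omega)^4\qquad\mbox{at }t=t_0
\end{equation}
for all $k$, with some constant $C_0$. If the universe is static near $t_0$, the ground state has this property with $C_0=0$. In general, for modes with small $H_*/\omega$ one may take $x=\tilde x$ and $y=\tilde y$ and fix $\nu>0$ from $\nu^2-\eta(x^2+y^2)=1/4$, a relation that $\tilde Z$ satisfies up to terms of sixth order. The remaining modes may be put in their ground state.

The terms proportional to $\omega$ in (\ref{system}) generate a rotation and do not change the Euclidean norm of $Z-\tilde Z$. If $c$ is a bound on $|r|$ and $|z|$, we have
\begin{equation}
\frac{d}{dt}|Z-\tilde Z|\leq cH_*|Z-\tilde Z|+2\omega|\Delta|.
\end{equation}
During the interval (\ref{slow}), the frequency of a mode changes by at most a factor $e^{cT}$. Gronwall's inequality then yields
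\begin{equation}
|Z-\tilde Z|\leq e^{5cT}(C_0+C_1T)\left(\frac{H_*}{\omega}\right)^4.
\end{equation}
Together with (\ref{residual}) this proves (\ref{adiabatic}). Inserting the remainders in (\ref{exactrho}) and (\ref{exactp}) gives the bound in (\ref{B}).

\end{document}
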